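\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\l}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Dc}{\mathcal D}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A lower bound for the root multiplicities of $E_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{colored partitions, denominator identities, hyperbolic Kac--Moody algebras, modular forms, root multiplicities}

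\begin{document}

\begin{abstract}
We prove that every root $\a$ of the hyperbolic Kac--Moody algebra $E_{10}$ has multiplicity at least $p_8(1-\frac{\a^2}{2})$, where $p_8(n)$ counts $8$-colored partitions. This inequality had been observed in tables. The proof compares Peterson's recursion with three exact identities coming from the fake monster Lie algebra.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Kac--Moody algebra $E_{10}$ has root lattice $II_{9,1}$. Put $N(\a):=-\frac{\a^2}{2}$. The {\it roots} are the non-zero lattice vectors with $N(\a)\ge-1$, and the {\it multiplicity} $\mult(\a)$ is the dimension of the root space. Define
\[
\sum_{n\ge0}p_d(n)q^n:=\frac1{\varphi(q)^d},\qquad \varphi(q):=\prod_{n\ge1}(1-q^n).
\]
For example, the values $p_8(0),\dots,p_8(4)$ are $1,8,44,192,726$. Roots with $N(\a)=-1,0,1,2$ have multiplicities $1,8,44,192$, whereas for $N(\a)=3$ both $726$ and $727$ occur.

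Finding effective bounds for hyperbolic root multiplicities is a long-standing problem (see \cite[Open problem 2]{CFL}). Frenkel \cite{F} proposed the upper bound $p_{d-2}(1+N(\a))$ in rank $d$. Borcherds \cite{B1} and Niemann \cite{Ni} obtained weaker upper bounds, and Legros \cite{Le} recently proved Frenkel's bound for $A_1^{++}$.

For $E_{10}$, Kac, Moody, and Wakimoto \cite{KMW} determined the multiplicities of level at most $2$ and found the counterexample $727$. Level $3$ was studied in \cite{BB}, and tables were computed in \cite{BGN,Kl,NF}. Kleinschmidt \cite[Appendix A]{Kl} and Nicolai and Fischbacher \cite{NF} observed that Frenkel's inequality is reversed throughout the tables. We show that it is reversed for all roots.

\begin{theorem}\label{T:main}
For every root $\a$ of $E_{10}$ we have
\[
\mult(\a)\ge p_8\left(1-\tfrac{\a^2}{2}\right).
\]
\end{theorem}

\begin{remark}
Equality holds at level $1$, where every norm occurs. Hence no larger function of $\a^2$ is a lower bound.
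\end{remark}

Peterson's recursion reduces Theorem \ref{T:main} to a quadratic inequality for $p_8$. Its two sides are too close to be estimated separately. We therefore subtract a combination of exact quadratic identities, chosen so that almost every remaining term is non-negative. These identities come from Borcherds' twisted denominator formulas \cite{B3}, which Niemann \cite{Ni} used for upper bounds. We rely on \cite{KMW} for levels at most $2$ and on the table in \cite{Kl} for finitely many other Weyl orbits. All further numbers are values of explicit functions displayed below. They were evaluated by hand and have not been checked by machine.

Section 2 contains background on roots and Bessel functions, and Section 3 gives the identities. In Section 4 we combine them. Sections 5 and 6 treat $N\le200$ and $N>200$, respectively, and Section 7 raises two questions. Some estimates for traces are postponed to Appendix A.

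\section{Preliminaries}

\subsection{Roots}

Let $\ip{\cdot}{\cdot}$ be the bilinear form with $\ip\a\a=2N(\a)$, and set $a(n):=p_8(n+1)$. We write $\a=(k,m,v)\in\Z^2\oplus E_8$, so that
\[
N(\a)=km-\tfrac{v^2}2,\qquad \hgt(\a)=31k+30m+\rho_8\cdot v,
\]
with $\rho_8$ the Weyl vector of $E_8$. The {\it level} of $\a$ is $k=\ip\a\delta$, where $\delta:=(0,1,0)$.

By Weyl invariance it suffices to treat positive imaginary roots $\b=(\ell,M,v)$ with $\ip\b\a\ge0$ for all positive roots $\a$. Fix such a $\b$ and put $N:=N(\b)$. If $\ell>0$, then $M\ge\ell$ and $\xi:=-v/\ell$ lies in the fundamental alcove. Checking its vertices gives $\xi^2\le1$ and $15\xi^2\le\rho_8\cdot\xi$. Thus
\begin{equation}\label{ht}
\ell^2\le2N,\qquad \hgt(\b)\le\tfrac{30N}{\ell}+31\ell.
\end{equation}
For $\a=(k,m,v')$ with $k>0$ we have
\begin{equation}\label{level}
\ip\a\b=\tfrac{kN}{\ell}+\tfrac\ell k\left(N(\a)+\tfrac12|v'+k\xi|^2\right).
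\end{equation}
Every primitive positive root $\g$ with $N(\g)=0$ is conjugate to $\delta$, so $\ip\g\b\ge\ell$. Together with \eqref{level} this gives
\begin{equation}\label{other}
\ip\g\b\ge\sqrt N\qquad(\g\ne\delta).
\end{equation}

By \cite{KMW}, we have $\mult(\b)=a(N)$ if $\ell\le1$. If $\ell=2$, then $\mult(\b)$ is the coefficient of $q^{N+3}$ in $(1-\varphi(q^2)/\varphi(q^4))\varphi(q)^{-8}$. In that case $\mult(\b)-a(N)$ is a coefficient of
\[
\frac1{\varphi(q)^8}\sum_{j\ge2}q^{4j-2}\prod_{1\le i<j}\left(1-q^{4i-2}\right),
\]
and is non-negative. If $\ell\ge3$ and $N\le24$, then $\hgt(\b)\le333$ by \eqref{ht}. The theorem is verified up to height $340$ in \cite[Appendix A]{Kl}. We therefore assume from now on that
\[
\ell\ge3,\qquad N\ge25.
\]
Then \eqref{ht} gives $L:=2N+2\hgt(\b)\le30N$.

\subsection{Peterson's recursion}

A {\it pair} is an ordered decomposition $\b=\a+\a'$ into positive multiples of positive roots. We write $A:=N(\a)$, $B:=N(\a')$, and $w:=\ip\a{\a'}=N-A-B$. We call $\a$ {\it real}, {\it null}, or {\it timelike} according as $A<0$, $A=0$, or $A>0$. We always have $w\ge0$; for real $\a$ this follows from $w=\ip\a\b-2A$. If $A,B\ge0$, then $w\ge2\sqrt{AB}$, that is, $\sqrt A+\sqrt B\le\sqrt N$. Put
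\[
c(\a):=\sum_{k\mid\a}\tfrac1k\mult\left(\tfrac\a k\right),\qquad c_0(\a):=\sum_{k\mid\a}\tfrac1k\,a\left(\tfrac A{k^2}\right).
\]
Peterson's recursion \cite[Exercises 11.11 and 11.12]{K} states that $Lc(\b)=\sum wc(\a)c(\a')$, summed over all pairs. By induction on the height we may assume that
\begin{equation}\label{pet}
Lc(\b)\ge\sum wc_0(\a)c_0(\a').
\end{equation}

\subsection{Bessel functions}

Let $C:=\frac{4\pi^2}3$ and
\[
\mathcal I_\nu(z):=\sum_{j\ge0}\frac{z^j}{j!(j+\nu)!},\qquad P(z):=\frac{(2\pi)^6}{3^5}\mathcal I_5(Cz),\qquad s(z):=\frac{P'(z)}{P(z)},\qquad Y:=\frac{\mathcal I_4(CN)}{C\mathcal I_5(CN)}.
\]
We use the Rademacher--Zuckerman formula \cite{Z} for a weakly holomorphic modular form of weight $1-\nu<0$. It writes the $n$-th coefficient, $n>0$, as a sum over the reduced fractions $\frac hk$ modulo $1$ and the polar terms $bq^{-m}$ at these cusps. Up to a phase, the summand is
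\begin{equation}\label{rad}
b\left(\tfrac{2\pi}k\right)^{\nu+1}m^\nu\,\mathcal I_\nu\left(\tfrac{4\pi^2mn}{k^2}\right).
\end{equation}
In particular, $|a(n)-P(z)|\le0.02P(\frac z4)$ for $z=n+\frac23$. This error is covered by the rounding in all estimates below.

Amos' bounds for ratios of Bessel functions \cite{A} give $s_-\le s\le s_+$, where
\[
s_\pm(z):=\frac{2C}{\frac{11}2+\sqrt{4Cz+(6\mp\frac12)^2}},\qquad\text{and}\qquad Y\le\frac1{s_+(N)}-\frac1{2C}.
\]
Moreover, $s(z)$ decreases and $\sqrt z\,s(z)$ increases. Hence, for $0\le j\le N$,
\begin{equation}\label{ratio}
\exp\left(-2Ns(N)\left(1-\sqrt{1-j/N}\right)\right)\le\frac{P(N-j)}{P(N)}\le e^{-js(N)}.
\end{equation}
Put $E(z):=P(\frac z2)/P(z)$. The bounds for $s$ show that $z^2E(z)$ decreases for $z\ge5$, and we have
\[
\begin{array}{c|ccccccccc}
z&4&5&6&9&16&20&25&100&200\\\hline
E(z)<&.067&.043&.029&.0091&.0012&.00044&.00015&10^{-8}&10^{-12}
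\end{array}
\]
Let $\e(1):=0.18$, $\e(2):=0.09$, $\e(3):=0.05$, and $\e(n):=E(n)$ for $n\ge4$. The ratio $r(n):=P(n)/a(n)$ increases to $1$. Its first values are approximately $0.332,0.382,0.418,0.447$, and $r(25)>0.66$. Finally, set $t:=\sqrt{C/N}$ and $r_c(n):=r(n)(1+c\,\e(n))$.

\begin{lemma}\label{L:r}
\leavevmode
\begin{enumerate}
\item We have $r_2(B)\le r(N)$ for $1\le B\le15$, and $r_6(B)\le r(N)$ for $16\le B<N$.
\item If $A,B\ge1$ and $\sqrt A+\sqrt B\le\sqrt N$, then
\[
r_2(A)r_2(B)\le\frac{r(N)}{G(N)},\qquad G(N):=\exp\left(\tfrac43s_-\left(\tfrac N4+4\right)-\tfrac23s_+(N)\right).
\]
\item If in addition $N\ge200$, then $(1+2t+\frac23t^2)\,r_{3.2}(A)r_{3.2}(B)\le r(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\frac23s_-(n+\frac13)\le-\log r(n)\le\frac23s_+(n)$. For $B\le15$ this gives $r_2(B)<0.62$. Next, $\log(r(17)/r(16))>0.012>6E(16)$. The analogous inequality persists for larger $B$, because $z^2E(z)$ decreases while $|s'(z)|$ decays like $z^{-3/2}$. This proves (1). The same comparison gives
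\[
-\log r_2(n)\ge\tfrac23s_-(n+4)\quad(n\ge1),\qquad-\log r_{3.2}(n)\ge\tfrac23s_-\left(n+\tfrac7{12}\right)\quad(n\ge20).
\]
As functions of $\sqrt n$, the right-hand sides decrease and lie above their tangents at $\frac12\sqrt N$. This proves (2). It also proves (3) for $A,B\ge20$, since for $t\le0.2566$
\[
\tfrac43s_-\left(\tfrac N4+\tfrac7{12}\right)-\tfrac23s_+(N)\ge2t-1.02t^2\ge\log\left(1+2t+\tfrac23t^2\right).
\]
If $A\le19$, then use $r_{3.2}(A)<0.637$, $r_{3.2}(B)\le r(N)$, and $1+2t+\frac23t^2<1.56$.
\end{proof}

\section{Quadratic identities}

Let $V$ be the lattice vertex algebra of $E_8$. For $h=e^{i\theta}$ in the compact group $E_8$, its graded trace on $V$ is
\[
\psi_h(q):=\frac1{\varphi(q)^8}\sum_{v\in E_8}e^{iv\cdot\theta}q^{v^2/2}=1+\chi(h)q+\cdots,
\]
where $\chi$ is the adjoint character. We use two families of automorphisms $g$ of $V\otimes V$. For $g=(h,h')$ we put $d:=1$. For $g=\iota\circ(h,1)$, where $\iota$ interchanges the factors, we put $d:=2$. The graded traces are $\psi_h(q)\psi_{h'}(q)$ and $\psi_h(q^2)$, respectively. Define
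\[
\sum_nt_g(n)q^n:=\frac{\operatorname{tr}(gq^{L_0}\mid V\otimes V)}{q\varphi(q)^8},\qquad c_g(\a):=\sum_{k\mid\a}\tfrac1k\,t_{g^k}\left(\tfrac A{k^2}\right).
\]
These are class functions on $E_8\times E_8$ or on $E_8$. Let $D$ be the Weyl denominator of that group. Let $\nabla$ and $\De_0$ be the gradient and Laplacian in $\theta$, and let $\De:=\De_0+2\nabla\log D\cdot\nabla$ be the Laplacian on class functions.

\begin{proposition}\label{P:rule}
We have, summing over all pairs,
\[
\sum\big(wc_g(\a)c_g(\a')+d\,\nabla c_g(\a)\cdot\nabla c_g(\a')\big)=Lc_g(\b)+d\,\De c_g(\b).
\]
\end{proposition}

\begin{proof}
The element $g$ acts on the fake monster Lie algebra \cite{B2}, whose root lattice is $II_{9,1}\oplus E_8^2$. Choose a Weyl chamber adjacent to that of $E_{10}$, with the same positive roots in both copies of $E_8$. The simple roots of $E_{10}$ and of $E_8^2$ remain simple, so the Weyl vector $\widehat\rho$ is the sum of their Weyl vectors. These have norms $-1240$ and $1240$.

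By the no-ghost theorem, the trace of $g$ on the root spaces lying over $\a\ne0$ is $t_g(A)$. Hence the twisted denominator function is
\[
\Phi=De^{\varrho}e^{-U},\qquad U:=\sum_{\a>0}c_g(\a)e^\a,\qquad\text{where }\ip\varrho\a=\hgt(\a).
\]
It is also the alternating trace of $g$ on the homology of the positive nilpotent subalgebra. After the shift by $\widehat\rho$, all weights of this homology have norm $\widehat\rho^{\,2}=0$ \cite[Section 8]{B3}. If $d=2$, then only weights with $E_8^2$-component $(v,v)$ contribute. In both cases we obtain $(\Box+d\De_0)\Phi=0$, where $\Box e^\a:=\ip\a\a e^\a$.

Now expand this equation using $d\De_0D=-1240D$ and $\ip\varrho\varrho=1240$. Dividing by $\Phi$ and taking the coefficient of $e^\b$ gives the claim where $D\ne0$. It holds everywhere by continuity.
\end{proof}

Let $h_3$ have order $3$ and centralizer $E_6\times A_2$. Realize $E_8$ as $D_8$ together with the coset of $(-\frac12,\frac12,\dots,\frac12)$. Let $h_{32}$ be the element of order $32$ with $\theta_j=\frac{(2j-1)\pi}{16}$. We apply Proposition \ref{P:rule} to
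\[
g_1:=\iota\circ(h_{32},1),\qquad g_3:=\iota\circ(h_3,1),\qquad g_9:=(h_3,h_3),
\]
and write $c_i,t_i,d_i$ for the data of $g_i$. The centralizer of $h_3$ is semisimple, so $\nabla c_3=\nabla c_9=0$. On real vectors each $c_i$ equals $c_0$ and has zero gradient.

\subsection{The elements $g_3$ and $g_9$}

We have $\psi_{h_3}=1+5q-7q^2+3q^3+15q^4+\cdots$. Thus for $n=0,1,2,3$ the values of $t_3(n)$ are $8,49,232,939$, and those of $t_9(n)$ are $18,135,656,2727$. For primitive null $\g$ we have
\begin{equation}\label{null}
c_9(m\g)=c_0(m\g)+\frac{\omega(m)}m,\qquad c_3(m\g)=c_0(m\g)+\frac{\omega(m/2)}m,
\end{equation}
where $\omega(m):=10\s_1(m)+486\s_1(\frac m3)$ and the divisor sum $\s_1$ vanishes at non-integers. The next lemma is proved in Appendix A.

\begin{lemma}\label{L:39}
For timelike $\a$ we have
\[
3P(A)\le c_3(\a)\le3P(A)\left(1+\tfrac23\e(A)\right),\qquad c_9(\a)\ge9P(A)\left(1-\tfrac16\e(A)\right).
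\]
Moreover, $c_9(\b)\le9P(N)(1+E(N))$. With errors at most $450NP(\frac N2)$,
\[
2\De c_3(\b)\approx3P(N)(4N-70Y),\qquad\De c_9(\b)\approx9P(N)(16N-108Y).
\]
\end{lemma}

\subsection{The element $g_1$}

Put $e_k:=(\sin k\theta_j)_{1\le j\le8}$, so that $e_{16-k}=e_k=-e_{k+16}$. The vectors $e_1,\dots,e_8$ are orthogonal. They have norm $4$, except that $e_8^2=8$. Let
\[
u_k:=\frac{x^k}{1-x^{2k}},\qquad v_k:=\frac{x^k}{1-x^k},\qquad\widetilde\psi:=\prod_{n\ge1}\left(1+x^{16n}\right).
\]
Write the theta function of $E_8$ as $\frac12(\prod\vartheta_3+\prod\vartheta_4+\prod\vartheta_2-\prod\vartheta_1)$. The $e^{\pm i\theta_j}$ are the roots of $z^{16}+1$. The triple product identity and its logarithmic derivative therefore give, at $h_{32}$,
\begin{equation}\label{grad}
\psi(x)=\prod_{n\ge1}\left(1+x^{16n-8}\right),\qquad
\nabla\psi=2\psi\sum_{k\ge1}u_ke_{2k}-\sqrt2\,x\widetilde\psi\Big(e_1+e_3+e_5+e_7+2\sum_{k\text{ odd}}v_ke_k\Big).
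\end{equation}
The components of $\nabla\psi$ are majorized using $U_k:=\psi\sum_{i\equiv\pm k\,(8)}u_i$ and $V_k:=x\widetilde\psi(1+2\sum_{i\equiv\pm k\,(16)}v_i)$. Set
\begin{align*}
\Psi(x)^2&:=16\left(U_1^2+U_2^2+U_3^2+2U_4^2\right)+8\left(V_1^2+V_3^2+V_5^2+V_7^2\right),\\
\Xi(x)&:=16U_1+8(V_1+V_3+V_5+V_7).
\end{align*}
The sequence $a(n)$ is log-concave \cite{BKRT}. For $n\ge5$ it follows that $a(n-2m)\le x_n^ma(n)$, where $x_n:=\exp(-2s_-(n-\frac13))$. Consequently $R(n):=t_1(n)/a(n)$ increases and
\begin{equation}\label{major}
1\le R(n)\le\psi(x_n),\qquad|\nabla t_1(n)|\le\Psi(x_n)a(n),\qquad\nabla\chi(h_{32})\cdot\nabla t_1(n)\le\Xi(x_n)a(n).
\end{equation}
We record some values, with $\Gamma_n:=\Psi(x_n)x_n^{-1/3}n^{-1/2}(0.71+0.0075\sqrt n)^{-1}$.
\[
\begin{array}{c|cccccccccc}
n&5&9&15&25&36&60&100&140&170&200\\\hline
x_n&.0961&.1508&.2130&.2865&.3439&.4274&.5102&.5625&.5915&.6149\\
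\Psi&.694&1.128&1.672&2.421&3.117&4.396&6.158&7.676&8.714&9.687\\
\Gamma_n&.933&.964&.978&.983&.982&.981&.982&.984&.986&.987\\
\Xi&&&&&20.4&27.9&37.7&46.0&51.6&56.8
\end{array}
\]
The following lemma is also proved in Appendix A.

\begin{lemma}\label{L:1}
Suppose that $1\le A\le200$ and $N\le200$.
\begin{enumerate}
\item We have $t_1(A)-\frac14P(\frac A2)\le c_1(\a)\le R(A)c_0(\a)+\frac14P(\frac A2)$. The terms $\frac14P(\frac A2)$ may be omitted if $A\le15$.
\item We have $|\nabla c_1(\a)|\le(0.71+0.0075\sqrt A)(1-0.7\e(A))\sqrt A\,P(A)$. Also, $|\nabla c_1(\a)-\nabla t_1(A)|$ is at most $0.002\sqrt AP(A)$ if $A\ne4$, and at most $59$ if $A=4$.
\item With $(\kappa_2,\dots,\kappa_{12}):=(6,6,12,8,16,8,14,16,22,16,40)$, we have
\[
2\De c_1(\b)\ge32\sum_{m=2}^{12}\kappa_ma(N-2m)-20NP\left(\tfrac N2\right).
\]
\item We have $\chi(h_{32}^i)=0$ if $8\nmid i$. The value $|(\nabla\chi)(h_{32}^i)|^2$ is $48$ if $4\nmid i$, is $96$ if $i\equiv4\pmod8$, and is always at most $512$. Finally, $(\nabla\chi)(h_{32}^2)=2(e_4-e_2-e_6)$.
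\end{enumerate}
\end{lemma}

For primitive null $\g$, the definition gives
\begin{equation}\label{null1}
c_1(m\g)=c_0(m\g)+\sum_{2i\mid m}\frac{\chi(h_{32}^i)}i,\qquad\nabla c_1(m\g)=\sum_{2i\mid m}(\nabla\chi)(h_{32}^i).
\end{equation}

\section{Combining the identities}

We choose parameters $\eta,\mu,\l$. If $N>200$, then
\[
\eta:=1,\qquad\mu:=2t+\tfrac23t^2,\qquad\l:=\tfrac{2-\mu}6\in\left[0.24,\tfrac13\right].
\]
If $N\le200$, then $\eta:=\frac1{16}$, and $\mu,\l$ are read from a column below with $N_1\le N\le N_2$. The last three rows are explained in Section 5.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
[N_1,N_2]&[25,36]&[36,60]&[60,100]&[100,140]&[140,170]&[170,200]\\\hline
\mu&1&.85&.7&.6&.55&.5\\
\l&.0695&.0765&.0835&.0885&.091&.0935\\\hline
K_1&.83&.925&1.025&1.125&1.175&1.185\\
K_2&.085&.124&.162&.212&.236&.220\\
K_3&.055&.098&.139&.160&.178&.202
\end{array}
\end{equation}
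Write $\l=\l_0+\eta\l_1$ with $\l_1:=\frac{2-\mu}6$. Since $G$ decreases, evaluation at $N_2$ shows for $N\le200$ that
\begin{equation}\label{cond}
1+\mu\le0.985\,G(N),\qquad6\l_0\ge(1-\eta)\left(0.71+0.00375\sqrt N\right)^2r(N).
\end{equation}
Define the weights
\[
\nu_1:=\frac{1-\eta}{R(N)},\qquad\nu_3:=\frac{\eta+\l}{3r(N)},\qquad\nu_9:=-\frac\l{9r(N)}.
\]
In all cases $3\eta+2\l\le9\eta r(N)$, so that $\nu_1+\nu_3+\nu_9\le1$. For a pair put
\[
\Dc(\a,\a'):=\frac1{a(N)}\Big(wc_0(\a)c_0(\a')-\sum_{i\in\{1,3,9\}}\nu_i\big(wc_i(\a)c_i(\a')+d_i\nabla c_i(\a)\cdot\nabla c_i(\a')\big)\Big).
\]
Finally, set
\[
Z:=\frac{32(1-\eta)}{R(N)}\sum_{m=2}^{12}\kappa_m\frac{a(N-2m)}{a(N)}+(4\eta-12\l)N-(70\eta-38\l)Y.
\]

\begin{proposition}\label{P:red}
We have $\mult(\b)\ge a(N)$ provided that
\begin{equation}\label{goal}
Z+\sum\Dc(\a,\a')\ge\begin{cases}120NE(N)&\text{if }N\le200,\\300NE(N)&\text{if }N>200.\end{cases}
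\end{equation}
\end{proposition}

\begin{proof}
By \eqref{pet} and Proposition \ref{P:rule},
\[
Lc(\b)\ge a(N)\sum\Dc+\sum_i\nu_i\big(Lc_i(\b)+d_i\De c_i(\b)\big).
\]
Borcherds' bound \cite{B1} gives $\mult(\a)\le p_9(A+1)$. We also have $p_9(n)\le p_8(2n)$. Indeed, double the parts of the first eight colors, and replace each part $j$ of the ninth color by $2j-1$ in color $8$ together with $1$ in color $1$; this map is injective. Therefore
\[
c(\b)-\mult(\b)\le\sum_{k\ge2,\ k^2\mid N}\tfrac1k\,a\left(\tfrac{2N}{k^2}+1\right)\le2.4P\left(\tfrac N2\right).
\]
Now insert Lemmas \ref{L:39} and \ref{L:1} and use $L\le30N$. We find that $L(\mult(\b)/a(N)-1)$ is at least the left-hand side of \eqref{goal} minus
\[
\Big(\big(72+27.5(1-\eta)\big)r(N)+30\l+150(\eta+\l)+50\l\Big)NE(N).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:point}
For timelike $\a'$ with $B<N$ we have $\sum_i\nu_ic_i(\a')\le c_0(\a')$. Moreover, $\Dc(\a,\a')\ge0$ for every pair with no null member.
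\end{lemma}

\begin{proof}
By Lemma \ref{L:39} and $\l\le\frac32\eta$,
\[
\nu_3c_3(\a')+\nu_9c_9(\a')\le\frac{\eta P(B)(1+2\e(B))}{r(N)}.
\]
By Lemma \ref{L:1} (1), the difference $\nu_1c_1(\a')-(1-\eta)c_0(\a')$ is non-positive for $B\le15$. Otherwise it is at most $4\eta P(B)\e(B)/r(N)$. Lemma \ref{L:r} (1) gives the first claim. Together with $\sum\nu_i\le1$, it settles the pairs with a real member.

Suppose that $1\le A\le B$. Lemma \ref{L:39} gives
\begin{align*}
\tfrac{1+\l_1}3c_3(\a)c_3(\a')-\tfrac{\l_1}9c_9(\a)c_9(\a')&\le(1+\mu)r_c(A)r_c(B)a(A)a(B),\\
\tfrac19c_9(\a)c_9(\a')-\tfrac13c_3(\a)c_3(\a')&\ge6(1-0.7\e(A))(1-0.7\e(B))P(A)P(B),
\end{align*}
where $c=(2+3.5\l_1)/(1+\mu)$. If $N>200$, then $c\le3.2$, and Lemma \ref{L:r} (3) finishes the proof.

If $N\le200$, then $c\le2$. Multiply the first line by $\eta w/r(N)$. By Lemma \ref{L:r} (2) and \eqref{cond}, the result is at most $0.985\eta\,wc_0(\a)c_0(\a')$. Multiply the second line by $\l_0w/r(N)$. By Lemma \ref{L:1} (2), $w\ge2\sqrt{AB}$, and \eqref{cond}, the result is at least $2\nu_1\nabla c_1(\a)\cdot\nabla c_1(\a')$. Finally $A\le50$, so $R(A)\le1.00063$ and
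\[
\nu_1c_1(\a)c_1(\a')\le1.001(1-\eta)c_0(\a)c_0(\a').
\]
The claim follows, since $1.001(1-\eta)+0.985\eta=1$.
\end{proof}

It remains to treat pairs with a null member. For a primitive positive null root $\g$ put $j:=\ip\g\b$, so that $N(\b-m\g)=N-mj$. Let $y_m:=P(N-mj)/P(N)$ if $mj<N$, and let $y_m:=0$ otherwise. With $y:=e^{-js(N)}$ we have $y_{m+1}\le y\,y_m$. Define
\[
S(\g):=2\sum_{mj<N}\Dc(m\g,\b-m\g)-0.2\l jy_1.
\]

\begin{lemma}\label{L:string}
The sum of $\Dc$ over the pairs with a null member is at least $\sum_\g S(\g)-10^{-6}$.
\end{lemma}

\begin{proof}
We must bound the pairs $(m\g,\a')$ with $\a'$ real or null. If all null members are primitive, then $\Dc\ge0$, because $\sum\nu_i\le1$ and $\nu_9<0$. In the other cases we bound $-2\Dc/(jy_1)$. We use $\nu_1+\nu_3\le1.01$, $|c_1(m\g)|,c_3(m\g)\le18m$, and $|\nabla c_1(m\g)|\le7m$.

If $\a'=m'\g'$ is null with $m\ge m'$, then $j=\frac Nm$. We obtain the bound $700m^3/P(N-\frac Nm)<0.02\l$.

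If $\a'$ is $k$ times a real root, then $mj=N+k^2\le2N$. Put $m_0:=\lfloor2N/j\rfloor$. The terms with $m\ge3$ contribute at most $19m_0^3/P(N-\frac{2N}{m_0})$. This is below $0.07\l$, and it is negligible for $N>200$. For $m=2$ we have
\[
-2a(N)\Dc\le\frac{4j}k(5\nu_3+15\nu_9)=\frac{20\eta j}{3kr(N)}.
\]
If $j<N$, then this contributes at most $20\eta/(3\sqrt{N-2}\,P(1))$, where $P(1)>14.6$. This is below $0.09\l$ for $N\le200$ and below $0.14\l$ for $N>200$. The total for $\g$ is thus below $0.2\l$.

Finally, if $m=2$ and $j=N$, then $k=\sqrt N$ and $\a'$ is orthogonal to $\b$. At most $121$ positive roots are orthogonal to $\b$. As $a(N)>5\cdot10^{10}$, these pairs contribute at least $-10^{-6}$ altogether.
\end{proof}

In $S(\g)$, the common summand $c_0(m\g)$ of \eqref{null} and \eqref{null1} contributes non-negatively, by the first claim of Lemma \ref{L:point}. We omit it in what follows.

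\section{Proof of Theorem \ref{T:main} for $N\le200$}

We first bound $Z$. By the convexity of $s_+$, for $m\le\frac N4$,
\[
\frac{a(N-2m)}{Na(N)}\ge\frac1N\exp\left(-ms_+\left(N+\tfrac23\right)-ms_+\left(N-2m+\tfrac23\right)\right).
\]
The logarithm of the right-hand side is concave in $\log N$, so its minimum on $[N_1,N_2]$ is at an endpoint. Sum these minima over $m\le\min(12,\frac{N_1}4)$ with weights $32\kappa_m$, and divide by $\psi(x_{N_2})$. The result is at least the entry $K_1$ in \eqref{table}. Bounding $Y/N$ at $N_1$ then gives
\[
\frac ZN\ge\tfrac{15}{16}K_1+\tfrac14-12\l-\left(\tfrac{35}8-38\l\right)\frac YN\ge K_2.
\]

We next show, with $z:=x_N^j\le0.233$, that
\begin{equation}\label{S1}
S(\g)\ge1.9\l j(10y_1+526y_3)-3.8\,\Xi(x_N)\frac{a(N-2j)}{a(N)}\cdot\frac{1+z/2}{1-z},
\end{equation}
where the last term is absent if $2j\ge N$. By \eqref{null} and Lemma \ref{L:39}, the elements $g_3$ and $g_9$ contribute at least
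\[
2j\sum_m\Big(0.97\l\omega(m)-1.12(\eta+\l)\omega\left(\tfrac m2\right)\Big)y_m.
\]
As $\eta\le0.9\l$, the summands with $8\nmid m$ are non-negative. The summand with $m=2$ is at least $7\l y_2$. Since $y<0.49$, it outweighs those with $8\mid m$. It also outweighs the terms $\chi(h_{32}^i)$ from \eqref{null1}, which occur only when $16\mid m$. We keep $m=1$ and $m=3$.

The gradients contribute
\[
-\frac{4\nu_1}{a(N)}\sum_{2imj<N}(\nabla\chi)(h_{32}^i)\cdot\nabla c_1(\b-2im\g).
\]
First replace $c_1$ by $t_1$. For $i=1$ use \eqref{major}. For $i=2$, equation \eqref{grad} and Lemma \ref{L:1} (4) allow us to replace $\Xi$ in \eqref{major} by $16\psi(u_2+u_6+\sum_{k\ge9}u_k)\le\Xi/6$. For $i\ge3$ use Cauchy--Schwarz and $\Psi\le0.172\,\Xi$. The sum is then at most
\[
a(N-2j)\,\Xi(x_N)\left(\frac1{1-z}+\frac z{6(1-z^2)}+1.71z^2\right)\le a(N-2j)\,\Xi(x_N)\frac{1+z/2}{1-z}.
\]
We have $4\nu_1\le3.75$, and the constants in \eqref{S1} leave room for the difference $\nabla c_1-\nabla t_1$ from Lemma \ref{L:1} (2). This proves \eqref{S1}.

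Let $\g\ne\delta$. If $2j<N$, then \eqref{other} gives
\[
\frac{a(N-2j)}{a(N)}\le\frac{r(N)}{r(N-j)}x_N^{j/2}y_1\le0.051y_1.
\]
Since $\Xi(x_N)\le\sqrt{48}\,\Psi(x_N)\le4.9\sqrt N$, we conclude that $S(\g)\ge0$.

Let $\g=\delta$, so that $j=\ell$. After division by $N$, the last term of \eqref{S1} is at most
\[
\frac{3.8\,\Xi(x_N)z(1+z/2)}{N(1-z)}.
\]
For $\ell=3,4$ this increases on $[25,200]$, because both $\Xi(x_N)/x_N$ and $x_Nz/(N(1-z))$ do. We may therefore evaluate it at $N_2$. For $\ell=3$ we also use the first term of \eqref{S1}, bounding $y_1/N$ and $y_3/N$ from below by endpoint values as we did for $K_1$. In the six ranges we get
\[
\begin{array}{l|cccccc}
\text{last term, }\ell\ge4&.031&.063&.108&.146&.171&.193\\
\text{last term, }\ell=3&.0932&.1555&.2343&.2944&.3318&.3646\\
\text{first term, }\ell=3&.0385&.0580&.0960&.1350&.1540&.1630
\end{array}
\]
Hence $S(\delta)\ge-K_3N$. By Lemmas \ref{L:point} and \ref{L:string}, the left-hand side of \eqref{goal} is at least $(K_2-K_3)N-10^{-6}$. We have $120E(N)\le0.018$ in the first range and $120E(N)\le0.009$ in the others. Thus \eqref{goal} holds.\qed

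\section{Proof of Theorem \ref{T:main} for $N>200$}

Now $\nu_1=0$ and $t\le0.2566$. Write $s:=s(N)$, $\s:=\ell s$, and $X:=Ns/\ell$. Section 2 gives
\begin{gather*}
\frac t{1+0.217t}\le s\le\frac t{1+0.2089t},\qquad tY\le1+0.177t,\\
Ns\ge48.6,\qquad\s X=Ns^2\in[11.8,13.16],\qquad\s\le5.14,\qquad X\ge2.42.
\end{gather*}
It follows that
\begin{equation}\label{Z}
Z=2\mu N-\frac{172+19\mu}3Y\ge-\frac{4.7+6t}s\ge-\frac{6.24}s.
\end{equation}
This deficit must be recovered from $\sum\Dc$. The right-hand side of \eqref{goal} is below $10^{-7}$.

\subsection{Null roots}

Let $\g$ be primitive and null. If $j\ge\frac N2$, then only $m=1$ can occur, and $S(\g)\ge0$. Otherwise \eqref{null} and Lemma \ref{L:39} give
\begin{equation}\label{S2}
\frac{S(\g)}{2j}\ge\sum_m\Big(\l\omega(m)-(1+\l)\omega\left(\tfrac m2\right)\Big)y_m-0.1\l y_1,
\end{equation}
up to an error of at most $\sum_{mj<N}\omega(m)P(\frac{N-mj}2)/P(N)$. For $\g\ne\delta$ this error is below $10^{-4}y_1$. For $\g=\delta$ it changes $S(\delta)$ by less than $10^{-4}$. For $\delta$ we may also omit the term $0.1\l y_1$ at a cost below $10^{-6}$: since $\ell\le\sqrt{2N}$, the bounds in the proof of Lemma \ref{L:string} are then negligible.

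The coefficients in \eqref{S2} increase with $\l$. At $\l=0.24$ the first six are $2.4$, $-5.2$, $126.24$, $-20.4$, $14.4$, and $-273.52$. For $y\le e^{-0.9}$ the remaining terms add up to at least $-y_3$.

If $\g\ne\delta$, then $y\le0.0323$ by \eqref{other}. In particular $1.4\l>(10-3\l)y+0.03$, and so
\begin{equation}\label{S3}
S(\g)\ge8.5\l\cdot2j(y_1+2y_2+3y_3)\qquad\left(\g\ne\delta,\ j<\tfrac N2\right).
\end{equation}

For $\g=\delta$ we have $y=e^{-\s}$, and \eqref{ratio} gives, for all $m$,
\begin{equation}\label{ym}
y^m\left(1-\frac{0.35m^2\s^2}{Ns}\right)\le y_m\le y^m.
\end{equation}
If $\s\ge0.9$, then up to the errors above we obtain $S(\delta)\ge0$. For $0.9\le\s\le2.4$ we obtain $sS(\delta)\ge H(\s)$, where
\[
H(\s):=2\s\Big(y(2.4-5.2y)\left(1-0.0073\s^2\right)+y^3\left(125-21y-274y^3\right)\left(1-0.065\s^2\right)\Big).
\]
The function $H$ decreases on this interval.

\subsection{The case $\s\le0.9$}

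The transformation law of the Eisenstein series $E_2$ states that
\[
\mathcal E(z):=\sum_{m\ge1}\s_1(m)e^{-mz}=\frac{\pi^2}{6z^2}-\frac1{2z}+\frac1{24}-\frac{4\pi^2}{z^2}\mathcal E\left(\frac{4\pi^2}z\right).
\]
If we replace $y_m$ by $y^m$, then the sum in \eqref{S2} becomes
\[
\l\big(10\mathcal E(\s)+486\mathcal E(3\s)\big)-(1+\l)\big(10\mathcal E(2\s)+486\mathcal E(6\s)\big).
\]
Multiplied by $2\s$, this is at least
\[
\frac{172+43\mu}3-\frac{2C\mu}\s-\frac{124\s}3-0.001.
\]
To control the replacement, write the $m$-th coefficient in \eqref{S2} as $\sum_{k\mid m}\tau_k\frac mk$. Then $\tau_k>0$ exactly for odd $k$, and $\sum_{k\text{ odd}}\tau_kk^{-2}=8\pi^2\l$. By \eqref{ym} and $\sum_nn^3e^{-nz}\le6.06z^{-4}$, the replacement costs at most $335\l/(Ns\s)\le9.5t/\s$.

Using $sY\le1$, we arrive at
\[
s\big(Z+S(\delta)\big)\ge52.6+21.7t-\frac{62.2t+17.6t^2}\s-41.4\s.
\]
The right-hand side is concave in $\s$, and $\s\ge3s\ge2.84t$. It exceeds $1$ both at $\s=2.84t$ and at $\s=0.9$. Thus \eqref{goal} holds.

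\subsection{The case $\s>0.9$}

We collect the contributions of the roots $\a$ of level $k\le3$ with $0\le A\le2$ and $u:=s\ip\a\b\le19$. For these, $u\ge\sqrt N s\ge3.43$ and $B>\frac N2$. Put
\[
f(u):=u\exp\left(-97.2\left(1-\sqrt{1-u/48.6}\right)\right),\qquad(b_0,b_1,b_2):=(8.5,65,257).
\]
We claim that each such $\a$ contributes at least $2\l b_Af(u)/s$. For $A=0$ this follows from \eqref{S3} and \eqref{ratio}. For $A=1,2$, Lemma \ref{L:39} and $r(B)\le r(N)$ give
\[
\Dc(\a,\a')\ge w\frac{P(B)}{P(N)}\Big(a(A)-t_3(A)+\l\big(t_9(A)-t_3(A)\big)-10^{-4}\Big).
\]
The last factor is at least $\l b_A$, since $86\l-5>65.1\l$ and $424\l-40>257.1\l$. Moreover $sw=u-2As$, $B=N-u/s+A$, and $e^{As}(1-2As/u)\ge1$. The claim follows from \eqref{ratio}.

On $[3.43,19]$ we have the elementary inequality
\begin{equation}\label{minor}
f(u)\ge e^{-u}\left(4-4.5e^{-u/2}-4e^{(u-19)/2}\right),
\end{equation}
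whose right-hand side is negative for $u>19$. By \eqref{level},
\[
u=kX+\frac{\s A}k+\frac\s{2k}|v'+k\xi|^2.
\]
For every $v'\in E_8$ we use the three roots of level $1$ with $A=0,1,2$. For $k=2,3$ we use the unique root of level $k$ with $0\le A<k$, and take the least favorable $A$ in each factor. By Poisson summation,
\[
\bigg|\Big(\frac z{2\pi}\Big)^4\sum_{v'\in E_8}e^{-\frac z2|v'+k\xi|^2}-1\bigg|\le\Theta(z):=240\sum_{n\ge1}\s_3(n)e^{-4\pi^2n/z}.
\]
Summing \eqref{minor} over $v'$, we see that these roots contribute at least
\begin{equation}\label{gain}
\frac{2\l}s\left(\frac{2\pi}{Ns^2}\right)^4J\ge\frac{4.7+6t}s\cdot\frac J{166}.
\end{equation}
Here $J$ is the sum, over $(k,A)\in\{(1,0),(1,1),(1,2),(2,1),(3,2)\}$, of the positive parts of
\[
b_{k,A}(kX)^4e^{-kX}\left(4-4\Theta\left(\tfrac\s k\right)-\tfrac89\left(1+\Theta\left(\tfrac{3\s}{2k}\right)\right)e^{-\frac{kX}2}-64.01e^{\frac12\left(kX+\frac{\s A}k-19\right)}\right),
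\]
with $b_{1,A}:=b_Ae^{-\s A}$ and $b_{k,k-1}:=\min_{0\le A<k}b_Ae^{-\s A/k}$.

For $X\in[X_1,X_2]$ we have $\s\le\overline\s:=\min(5.14,13.16/X_1)$. We bound each factor of $J$ at its least favorable endpoint and use $H(\s)\ge H(\overline\s)$. In the following table the intervals are consecutive, and the first one starts at $2.42$.
\[
\begin{array}{c|cccccccccccccc}
X_2&2.7&3&3.5&4.5&5.5&6.5&7.5&8&8.5&9&9.5&10&10.5&\infty\\\hline
J\ge&173&179&186&187&174&157&125&120&98&76&56&39&25&0\\
sS(\delta)\ge&0&0&0&0&0&1&1.7&2.6&3.1&3.7&4.4&5.1&5.8&6.5
\end{array}
\]
In every column $\frac J{166}+\frac{sS(\delta)}{6.24}\ge1.02$. By \eqref{Z} and \eqref{gain}, together with Lemmas \ref{L:point} and \ref{L:string}, the left-hand side of \eqref{goal} exceeds $0.09/s-10^{-3}$. This proves \eqref{goal} and completes the induction.\qed

\section{Conclusion}

We mention two questions. First, the argument gives no map between $8$-colored partitions and root vectors. It would be interesting to exhibit $p_8(1+N(\a))$ linearly independent elements in each root space.

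Second, the condition $\ell\ge3$ leaves room in most of our estimates. Is the level $2$ formula of \cite{KMW} a lower bound for all primitive timelike roots that are not conjugate to a root of level $\pm1$?

\appendix
\section{}

Here we prove Lemmas \ref{L:39} and \ref{L:1}. For $n\ge1$, formula \eqref{rad} applied to the identity and to $\iota$ gives
\begin{equation}\label{dim}
|t_g(n)|\le244P(3n)\quad\text{for all }g,\qquad0\le t_\iota(n)\le12P\left(\tfrac{3n}2\right).
\end{equation}
All weights occurring in $t_g(n)$ have norm at most $2n+2\le4n$. Hence \eqref{dim} also bounds derivatives in $\theta$.

\begin{proof}[Proof of Lemma \ref{L:39}]
Let $T_i:=\sum t_i(n)q^n$, which has weight $-4$. Under $\tau\mapsto-\frac1\tau$, the function $q^{-1/3}\psi_{h_3}$ becomes $3+27q^{1/3}+\cdots$. Up to phases, the polar parts at cusps of denominator $k$ are therefore as follows.
\[
\begin{array}{c|cccc}
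\gcd(k,6)&1&2&3&6\\\hline
T_3&3q^{-1/3}+27q^{-1/6}&3q^{-1/3}&q^{-1/2}&q^{-1}\\
T_9&9q^{-1/3}&9q^{-1/3}&q^{-1}&q^{-1}
\end{array}
\]
Summing \eqref{rad} gives
\[
\left|t_3(n)-3P(n)-\tfrac{27}{32}P\left(\tfrac n2\right)\right|\le0.085P\left(\tfrac n4\right),\qquad|t_9(n)-9P(n)|\le0.83P\left(\tfrac n3\right).
\]
The powers of $g_3$ and $g_9$ are conjugate to $g_3$, $g_9$, $\iota$, or $1$. So the terms with $k\ge2$ in $c_3(\a)$ and $c_9(\a)$ are non-negative. By \eqref{dim} they add up to at most $P(\frac A2)$ in $c_3(\a)$, and to at most $8P(\frac N2)$ in $c_9(\b)$. This gives the bounds on $c_3$ and $c_9$ for $A\ge4$. For $A\le3$ use the listed values of $t_3,t_9$ and $P(1)\approx14.63$, $P(2)\approx73.3$, $P(3)\approx303.4$.

The proof of Proposition \ref{P:rule} applies equally to the vectors $(1,n,0)$. Subtracting Peterson's recursion at level $1$, multiplied by the graded trace of $g_i$, gives
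\[
d_i\De T_i=-62\,\partial T_i-\tfrac1{12}\big(10E_2(d_i\tau)+486E_2(3d_i\tau)\big)T_i,\qquad\partial:=q\frac d{dq}+\frac{E_2}3.
\]
Put $D_i:=172/d_i$ and $F_m:=E_2(m\tau)-\frac1mE_2(\tau)$. Then $d_i\De T_i=\frac{D_i}4q\frac{dT_i}{dq}+M_i$, where
\[
M_i:=-\left(62+\tfrac{D_i}4\right)\partial T_i-\tfrac1{12}\left(10F_{d_i}+486F_{3d_i}\right)T_i
\]
is modular of weight $-2$. Apply \eqref{rad} to $M_i$ and use $\mathcal I_3(z)=z\mathcal I_5(z)+4\mathcal I_4(z)$. The term with $(k,m)=(1,\frac13)$ equals
\[
-\tfrac{35}2(N+4Y)\cdot3P(N)\quad(i=3),\qquad-27(N+4Y)\cdot9P(N)\quad(i=9).
\]
This yields the stated main terms. All other terms have $m/k^2\le\frac16$, and the table gives $\sum|b|m^3k^{-4}<4$ for them. The largest entries are $2.9$ for $(i,k)=(3,1)$ and $2.4$ for $(i,k)=(9,3)$. These terms contribute at most $4(2\pi)^4\mathcal I_3(\frac{CN}2)\le225NP(\frac N2)$. The error from $\frac{D_i}4Nt_i(N)$ is at most $25NP(\frac N2)$.

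It remains to treat the divisors $k\ge2$ of $\b$. The divisor $k=2$ contributes $2\De t_9(\frac N4)$. At $h_3$, the operator $\De$ acts on class functions as $13$ times the flat Laplacian of $E_6$ plus $4$ times that of $A_2$. By \eqref{dim}, a divisor $k\ge3$ thus contributes at most $\frac{52N}k\cdot244P(\frac{3N}{k^2})$. The total is below $200NP(\frac N2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:1}]
(1) The graded trace of $g_1^2$ is $\psi(q)^2=1+O(q^8)$. So $t_{g_1^2}(n)=a(n)$ for $n\le6$, and $a(n)\le t_{g_1^2}(n)\le1.06a(n)$ for $n\le50$ by log-concavity. Galois conjugation gives $t_{g_1^3}=t_1$. Divisors $k\ge4$ require $A\ge16$, and for these we use \eqref{dim}.

(2) The divisor $k=2$ contributes the coefficient of $q^{A/4+1}$ in $\psi\nabla\psi/\varphi^8$. We bound it as in \eqref{major}, and treat $k\ge3$ as in (1). This gives the second claim.

For $A=1,2,3,4$, equation \eqref{grad} bounds $|\nabla c_1(\a)|$ by $7,56,308,1410$, which suffices. For $A\ge5$, we have $r(A)\ge x_A^{1/3}$, so \eqref{major} gives
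\[
|\nabla t_1(A)|\le\Gamma_A\left(0.71+0.0075\sqrt A\right)\sqrt A\,P(A).
\]
Regard $\log\Gamma_n$ as a function of $z=s_-(n-\frac13)$, so that $n=Cz^{-2}-5.5z^{-1}+0.105\ldots$. Since $\Psi^2$ has non-negative coefficients, $\log\Psi(e^{-2z})$ is convex. It follows that the second derivative of $\log\Gamma_n$ is at least $-\frac4{3z^2}$.

Between consecutive tabulated points $z_1,z_2$, the function $\log\Gamma_n$ thus exceeds its chord by at most $\frac16\log^2(z_1/z_2)<0.0092$. The table now gives $\Gamma_A+0.003\le1-0.7\e(A)$ for $5\le A\le200$.

(4) Split $\chi$ into the adjoint character and a half-spin character of $D_8$. For $16\nmid i$ we have
\[
\prod_j2\cos\tfrac{i\theta_j}2=\prod_j2\sin\tfrac{i\theta_j}2=:C_i.
\]
Here $C_i=(\frac2i)\sqrt2$ for odd $i$, and $C_i=2,4,16$ for $\gcd(i,16)=2,4,8$. Hence $\chi(h_{32}^i)=0$ for $8\nmid i$, and
\[
(\nabla\chi)(h_{32}^i)=2e_{2i}-\tfrac{C_i}2\left(\tfrac1{\sin i\theta_j}\right)_j.
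\]
The gradient vanishes if $16\mid i$. The claims follow.

(3) The roots of $D_8$ contribute $(-\cot\theta_j)_j$ to $2\nabla\log D$. The other roots take values $\phi$ that are odd multiples of $\frac\pi{16}$, and for these $\cot\frac\phi2=\sum_{i=1}^{15}\sin i\phi$. They therefore contribute $\frac14\sum_{i=1}^{15}C_i(1/\sin i\theta_j)_j$. In total,
\[
2\nabla\log D=2\sqrt2(e_7-e_1)-2e_2+2e_4+2e_6+3e_8.
\]
Combining this with \eqref{grad} and the heat equation for the theta function gives
\[
\frac{\De\psi}{16}=\psi\sum_{m\ge1}\big(\s_1(m)x^m+f_mu_m\big)-\frac{x\psi'}8+2x\widetilde\psi\sum_{k\text{ odd}}f_k'v_k.
\]
Here $(f_1,\dots,f_8)=(-1,1,1,3,1,1,-1,0)$ with $f_{m+8}=-f_m$, and $(f'_1,f'_3,\dots,f'_{15})=(1,0,0,-1,-1,0,0,1)$ with $f'_{k+16}=-f'_k$. The expansion begins with $\sum_{m=2}^{12}\kappa_mx^m$.

Write the right-hand side as $\sum_m(A_m\psi+B_m\widetilde\psi)x^m$. For $m\le12$ both $A_m$ and $B_m$ are non-negative. For $m\ge13$ we have $A_m\ge m-3$ and $B_m\ge-\frac27(m-1)$. Subtracting $8$ from each part of a partition shows that $(\psi-\widetilde\psi)/(1-x)$ has non-negative coefficients. Since $a(n)$ increases, the omitted terms contribute non-negatively to $\De t_1(N)$.

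Finally, $|2\nabla\log D|<13.6$. By \eqref{dim}, a divisor $k\ge3$ of $\b$ changes $2\De c_1(\b)$ by at most $\frac{488}k(2N+13.6\sqrt{2N})P(\frac{3N}{k^2})$. The divisor $k=2$ contributes the coefficient of $q^{N/4+1}$ in $2(\psi\De\psi+\nabla\psi\cdot\nabla\psi)/\varphi^8$, which has size at most $0.2NP(\frac N2)$. The total is below $20NP(\frac N2)$, the worst case being $N=27$.
\end{proof}

\end{document}
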